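\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\calU}{\mathcal U}
\newcommand{\calL}{\mathcal L}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title[Bilevel learning for arbitrary forward maps and regularizers]{Consistency of bilevel learning for arbitrary forward maps and regularizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilevel learning selects the regularization parameter of an inverse problem by minimizing the reconstruction error on training pairs. We show that for noisy data this can be done consistently without any convexity, smoothness or stability of the lower level problem. For every forward map and every penalty, the law of the penalized least squares solution is Lipschitz in total variation with respect to the logarithm of the parameter, even when the solution itself jumps. As a result, $p$ regularization parameters can be learned from $n$ pairs with excess risk $O(\sqrt{p\log D/n})$. Here $D$ depends only on the number of observations, the size of the residual relative to the noise, and the logarithm of the parameter range. We prove a matching lower bound and show that unrestricted empirical risk minimization has no such guarantee. We also give a globally convergent online method. For parameters inside the penalty, such as network weights, some stability is necessary, and logarithmic stability of order $s\neq1/2$ gives the optimal exponent $\min\{s,1/2\}$.
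\end{abstract}

\maketitle
\textbf{Keywords}: bilevel optimization, nonlinear inverse problems, nonconvex regularization, statistical consistency, minimax rates

\section{Introduction}

In an inverse problem one observes $y=G(u)+\eta\in\R^K$, where $G$ is a forward map and $\eta$ is noise, and wants to find $u$ in a possibly infinite dimensional space $\calU$. Variational regularization with a penalty $S$ gives one reconstruction for each $\lambda>0$. If the unknown and the data form a random pair $(U,Y)$, the best parameter for a loss $\calL$ solves
\begin{equation}\label{eq:bilevel}
\begin{aligned}
\lambda_*&\in\argmin_{\lambda\in\Lambda}F(\lambda),\qquad F(\lambda)=\E\,\calL(u_\lambda(Y),U),&&\text{(upper level)}\\
u_\lambda(y)&\in\argmin_{u\in\calU}\ \tfrac12|G(u)-y|^2+\lambda S(u).&&\text{(lower level)}
\end{aligned}
\end{equation}
In practice the law of $(U,Y)$ is known only through $n$ training pairs. The basic statistical question is for which $G$ and $S$ one can approach $\inf F$ from these pairs, and how large $n$ must be.

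Chada, Schillings, Tong and Weissmann \cite{CSTW} gave an answer for linear $G$ and a quadratic penalty matched to the prior covariance. They obtained the rate $n^{-1/2}$ for the parameter, with constants independent of $\dim\calU$. Their results for nonlinear problems are conditional on smoothness and local convexity of the upper level objective. They left open the $L_1$, total variation, elastic net and neural network penalties. This article answers the question for all $G$ and $S$.

\subsection{Motivating examples}

\subsubsection{Example 1 - Coefficient identification in PDEs}
For Darcy flow and the eikonal equation, $G$ maps a coefficient to point values of the PDE solution. The lower level problem is nonconvex, so its minimizer can jump as $\lambda$ varies. Holler, Kunisch and Barnard \cite{HKB} study existence and optimality conditions for PDE-constrained bilevel problems. The evidence for consistency on these two models in \cite{CSTW} is numerical.

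The closest statistical result is due to Chirinos-Rodr\'iguez, De Vito, Molinari, Rosasco and Villa \cite{CDMRV}. They minimize the empirical risk on a geometric grid. Under source conditions, and also for nonlinear $G$, they bound the resulting risk by a multiple of an a priori error estimate plus a sampling term. This does not give convergence to $\inf F$, which requires control of $F$ between grid points.

\subsubsection{Example 2 - Nonsmooth and learned penalties in imaging}
Bilevel learning is widely used to tune sparsity and total variation models \cite{KP,DS}, including spatially varying weights on the data term \cite{CDS}. The penalty may also be a nonconvex neural network \cite{LOS}.

There are two main kinds of sample bounds for such problems. The first requires the reconstruction to be a H\"older function of the parameters \cite{ADLRS,ADHLRS,Ratti}. The second requires a semi-algebraic problem and bounds a pseudo-dimension \cite{BNS,LNN,NN}. These pseudo-dimension bounds grow at least linearly in $\dim\calU$, which is unavoidable for worst case data \cite{BNS}. Balcan, Goyal and Sharma \cite{BGS} remove this growth for ridge, lasso and elastic net regression with well conditioned random designs.

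\subsection{Our contributions}

The central result is Theorem \ref{thm:tv}. With Gaussian white noise and a penalty that attains its minimum, it states that
\[
\big\|\mathrm{Law}(u_\lambda(Y),U)-\mathrm{Law}(u_\mu(Y),U)\big\|_{\mathrm{TV}}\le K(2+\mathrm{SNR})\,|\log\lambda-\log\mu|,
\]
where SNR is the signal-to-noise ratio. This holds for every $G$, every $S$ and every prior. It extends to other noise laws and to $p$ separate weights on the data term. With the quantity $D$ defined in \eqref{eq:D}, we prove the following.

\begin{enumerate}
\item For every loss with values in $[0,1]$, $O(p\log D/\varepsilon^2)$ training pairs suffice for excess risk $\varepsilon$. The constant is absolute (Theorem \ref{thm:avg}). Grid search is almost as good and needs no simulation of the noise (Theorem \ref{thm:grid}).
\item This sample size is optimal, even for linear $G$ and convex $S$ (Theorem \ref{thm:lower}). The estimator of \cite{CSTW}, which minimizes the empirical risk over an interval, satisfies no such bound (Proposition \ref{prop:erm}).
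\item An online method converges to the global optimum, even with one lower level solve per sample (Theorem \ref{thm:online}).
\item Parameters inside the penalty cannot be learned in this generality. Under conditional stability they can, without convexity, and we determine the optimal exponent (Theorem \ref{thm:inside} and Proposition \ref{prop:inside}).
\end{enumerate}

The proof of Theorem \ref{thm:tv} trades a change of $\lambda$ for a change of the data. Moving $y$ towards the fitted value $G(u_\lambda(y))$, while reducing $\lambda$ in proportion, leaves the minimizer unchanged. This displacement is monotone, so it cannot compress volume much. It therefore changes the law of $Y$ very little.

The invariance is a nonconvex form of the classical resolvent identity. The volume estimate is the one behind McCann's displacement interpolation \cite{McCann}. A change of variables in the noise is also used for objective perturbation in differential privacy, where the objective is smooth and convex \cite{CMS}. The idea that random perturbations make tuning tractable appears in \cite{GR,BDV,LS}. Those works control the number or the spacing of breakpoints, which need not be finite in our setting. We are not aware of an earlier version of Theorem \ref{thm:tv}.

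\subsection{Organization}
Section \ref{sec:off} treats offline learning and Section \ref{sec:on} online learning. Section \ref{sec:inside} concerns parameters inside the penalty. Section \ref{sec:ex} returns to the examples, and Section \ref{sec:conc} concludes. The proofs are in the appendices. The letters $C,c$ denote positive absolute constants.

\section{Offline recovery of regularization parameters}\label{sec:off}

\subsection{The bilevel problem}
Let $\calU$ be a Polish space. Let $G:\calU\to\R^K$, $S:\calU\to(-\infty,\infty]$ and $\calL:\calU\times\calU\to[0,\infty)$ be Borel, with $S\not\equiv\infty$. Divide the $K$ observations into $p$ nonempty groups. For $0<\lambda_l<\lambda_u$, let $\Lambda$ be the set of $\lambda\in[\lambda_l,\lambda_u]^K$ that are constant on each group. Define
\[
\Psi(\lambda,u,y)=\sum_{k=1}^K\frac{(G_k(u)-y_k)^2}{2\lambda_k}+S(u),\qquad M_\lambda(y)=\argmin_{u\in\calU}\Psi(\lambda,u,y).
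\]
For $p=1$ this is the lower level of \eqref{eq:bilevel}. A covariance $\Gamma$ in the misfit is absorbed by multiplying $G$ and $y$ by $\Gamma^{-1/2}$.

\begin{assumption}\label{as:sel}
Each $M_\lambda(y)$ is nonempty, and $u_\lambda(y)\in M_\lambda(y)$ is Borel in $y$. Ties are broken by a fixed rule: if $M_\lambda(y)=M_\mu(z)$, then $u_\lambda(y)=u_\mu(z)$.
\end{assumption}

This says only that the reconstruction is well defined. Such a rule exists if $G$ is continuous and $S$ is bounded below with compact sublevel sets. Indeed, $M_\lambda(y)$ is then nonempty, compact and upper semicontinuous in $y$, and there is a Borel choice of a point from each nonempty closed set \cite[Theorem 12.13]{Kechris}.

\begin{assumption}\label{as:noise}
\emph{(i)} Given $U=u$, the data $Y$ have a locally Lipschitz density $q_u$, and $\E|\nabla\log q_U(Y)|^2\le J^2$.

\emph{(ii)} There is a Borel function $R$ with $|y-G(u_\lambda(y))|\le R(y)$ for all $y$ and all $\lambda\in\Lambda$, and $\E R(Y)^2\le\rho^2$.
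\end{assumption}

Part (i) covers Gaussian, Laplace and Student noise. The noise may depend on the signal, and $G$ need not be the map that generated the data. Put
\begin{equation}\label{eq:D}
\ell=\log(\lambda_u/\lambda_l),\qquad D=2+(K+J\rho)\,\ell .
\end{equation}

For example, let $p=1$, let $Y=G(U)+\eta$ with independent $\eta\sim\mathcal N(0,\sigma^2I)$, and let $u_0$ minimize $S$. Comparing with $u_0$ shows that we can take $R(y)=|y-G(u_0)|$. Since $J=\sqrt K/\sigma$, this gives
\begin{equation}\label{eq:snr}
K+J\rho\le K(2+\mathrm{SNR}),\qquad \mathrm{SNR}^2=\frac{\E|G(U)-G(u_0)|^2}{K\sigma^2}.
\end{equation}
For $p>1$ we can take $R(y)=e^{\ell/2}|y-G(u_0)|$, or $R(y)=|y|+\sup|G|$ if $G$ is bounded. Both assumptions are in force in Sections \ref{sec:off} and \ref{sec:on}.

\subsection{Stability of the law of the reconstruction}
Write
\[
\Delta(\lambda,\mu)=\max_k|\log\lambda_k-\log\mu_k|,\qquad A(u)=K+\int R(y)|\nabla q_u(y)|\,dy .
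\]
The Cauchy--Schwarz inequality gives $\E A(U)\le K+J\rho$.

\begin{thm}\label{thm:tv}
For all $\lambda,\mu\in\Lambda$, all $u$ and all Borel $h:\calU\to[0,1]$,
\[
\Big|\int\big(h(u_\lambda(y))-h(u_\mu(y))\big)q_u(y)\,dy\Big|\le 2A(u)\,\Delta(\lambda,\mu).
\]
In particular, if $\calL\le1$, then $|F(\lambda)-F(\mu)|\le2(K+J\rho)\Delta(\lambda,\mu)$. For $p=1$ the factor $2$ can be omitted.
\end{thm}

No metric on $\calU$ appears in this bound. This is why neither the dimension of $\calU$ nor the degree of ill-posedness enters the results below.

\subsection{Offline consistency analysis}
Let $Z_i=(U_i,Y_i)$, $1\le i\le n$, be independent copies of $(U,Y)$. For $z=(u,y)$ set
\[
f(\lambda,z)=\calL(u_\lambda(y),u),\qquad \widehat F_n(\lambda)=\frac1n\sum_{i=1}^nf(\lambda,Z_i),\qquad F_*=\inf_\Lambda F.
\]
Cut $[\log\lambda_l,\log\lambda_u]$ into $N$ equal intervals. Let $\Lambda_N$ consist of the $N^p$ points of $\Lambda$ for which each $\log\lambda_k$ is one of the midpoints.

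\begin{thm}\label{thm:grid}
Let $N\ge nD$ and $0<\delta<1$.

\emph{(i)} Suppose $\calL\le1$, and let $\hat\lambda_n$ minimize $\widehat F_n$ over $\Lambda_N$. With probability at least $1-\delta$,
\[
\sqrt{F(\hat\lambda_n)}\le\sqrt{F_*}+3\sqrt{\frac{\log(2N^p/\delta)}{n}}.
\]

\emph{(ii)} Suppose only that $\E f(\lambda,Z_1)^2\le V^2$ on $\Lambda$, and that $m=\lceil8\log(N^p/\delta)\rceil\le n$. Form $m$ disjoint batches of size $\lfloor n/m\rfloor$, and let $\hat\lambda_n$ minimize the median of their empirical risks over $\Lambda_N$. With probability at least $1-\delta$,
\[
F(\hat\lambda_n)\le F_*+7V\sqrt{m/n}.
\]
\end{thm}

The comparison is with the best parameter in all of $\Lambda$. A crude upper bound on $D$ is enough to choose $N$, since $N$ enters through its logarithm. Part (ii) allows the unbounded squared loss used in \cite{CSTW}.

If the noise can be simulated, one can average over it, as is done when training with fresh noise in every epoch. Define
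\[
g_\lambda(u)=\int\calL(u_\lambda(y),u)\,q_u(y)\,dy,\qquad \tilde\lambda_n\in\argmin_{\lambda\in\Lambda}\frac1n\sum_{i=1}^ng_\lambda(U_i).
\]
For bounded $\calL$ this objective is continuous by Theorem \ref{thm:tv}, so a measurable minimizer exists.

\begin{thm}\label{thm:avg}
If $\calL\le1$, then
\[
\E F(\tilde\lambda_n)-F_*\le C\sqrt{\frac{p\log D}{n}}.
\]
Suppose in addition that $\E A(U)^2\le\bar A^2$ and that $F(\lambda)-F_*\ge c_0\Delta(\lambda,\lambda_*)^2$ on $\Lambda$, for a minimizer $\lambda_*$ and some $c_0>0$. Then for all $\varepsilon>0$,
\[
\P\big(\Delta(\tilde\lambda_n,\lambda_*)>\varepsilon\big)\le\frac{C\bar A}{c_0\,\varepsilon}\sqrt{\frac pn}.
\]
\end{thm}

The second statement gives the parameter rate $n^{-1/2}$ of \cite{CSTW} for any problem whose risk grows quadratically away from its minimum. For additive Gaussian noise one can take $\bar A=K+J\rho$.

\subsection{Optimality}
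The factor $p\log D$ cannot be reduced.

\begin{thm}\label{thm:lower}
Let $K\ge2$, $p\le\sqrt K$, $\rho\ge64\sqrt K$, $\ell\ge1$ and $n\ge1$. There are a closed convex set $\calU\subset\R^{K+2}$, a linear $G$, a smooth convex $S$, a loss $\calL\le1$ and finitely many priors with the following properties. With standard Gaussian noise, Assumptions \ref{as:sel} and \ref{as:noise} hold for each prior, with $J=\sqrt K$ and the given $\rho$. Every estimator $\hat\lambda_n$ with values in $\Lambda$ satisfies, for one of these priors,
\[
\E F(\hat\lambda_n)-F_*\ge c\min\Big\{1,\sqrt{\frac{p\log D}{n}}\Big\}.
\]
\end{thm}

The condition on $\rho$ lets the residual be a constant multiple of the noise norm. The next result explains why we use either a grid or an average over the noise.

\begin{prop}\label{prop:erm}
For every $n\ge100$ there is a problem with $K=p=1$, $D\le30$, Gaussian noise, linear $G$, smooth convex $S$ and $\calL\le1$, in which every measurable global minimizer $\hat\lambda_n$ of $\widehat F_n$ over $\Lambda$ satisfies $\E F(\hat\lambda_n)-F_*\ge1/6$.
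\end{prop}

\section{Online recovery of regularization parameters}\label{sec:on}

\subsection{Bilevel exponential weights method}
Stochastic gradient methods \cite{CSTW,SMRE} rely on the identity $\partial_\lambda F=\E\,\partial_\lambda f$, which can fail when the minimizer jumps. For example, let $G(u)=u$ on $\R$ and $S(u)=1_{\{u\ne0\}}$, so that $u_\lambda(y)=y1_{\{y^2>2\lambda\}}$. Then $\partial_\lambda f=0$ almost surely, and exact stochastic gradient descent never moves. Yet $F$ is strictly decreasing for $U=0$, Gaussian noise and squared loss. The derivative-free method of \cite{BGW} has global guarantees, for a finite parameter set under a Gaussian process model of $F$.

Theorem \ref{thm:tv} lets us compete with all of $\Lambda$ without a model of $F$. We use exponential weights with limited advice, a method taken from \cite{SBCA}. The integer $m$ is the number of lower level solves used in each update.

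\begin{algorithm}[H]
\caption{Bilevel exponential weights}\label{alg}
\begin{algorithmic}[1]
\State Input: $n$, $N\ge2$, $1\le m\le N^p$. Set $\beta=\sqrt{2mp\log N/(nN^p)}$ and let $\pi_1$ be uniform on $\Lambda_N$.
\For{$i=1,\dots,n$}
\State Draw $\lambda^{(i)}\sim\pi_i$ and receive $Z_i$.
\State Draw a uniformly random subset $I_i\subset\Lambda_N$ of size $m$.
\State Set $\tilde f_i(\lambda)=(N^p/m)f(\lambda,Z_i)1_{\{\lambda\in I_i\}}$ and $\pi_{i+1}\propto\pi_i\exp(-\beta\tilde f_i)$.
\EndFor
\State Output: $\bar\lambda_n$, chosen uniformly from $\lambda^{(1)},\dots,\lambda^{(n)}$.
\end{algorithmic}
\end{algorithm}

\subsection{Online consistency analysis}
The unknowns need not be independent or identically distributed. We allow $U_i$ to depend arbitrarily on the first $i-1$ rounds, provided $\E A(U_i)\le K+J\rho$. Given those rounds and $U_i$, the data $Y_i$ have density $q_{U_i}$. The draws in round $i$ use fresh independent randomness.

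\begin{thm}\label{thm:online}
If $\calL\le1$, then for every $\lambda\in\Lambda$,
\[
\frac1n\sum_{i=1}^n\E\big[f(\lambda^{(i)},Z_i)-f(\lambda,Z_i)\big]\le\sqrt{\frac{2N^pp\log N}{mn}}+\frac DN.
\]
For i.i.d.\ pairs the same quantity bounds $\E F(\bar\lambda_n)-F_*$.
\end{thm}

With $N=\lceil nD\rceil$ and $m=N^p$ the bound is $C\sqrt{p\log(nD)/n}$. With $p=m=1$ and $N=\lceil(nD^2)^{1/3}\rceil$ it is $C(D/n)^{1/3}\sqrt{\log(nD)}$.

\section{Offline recovery of the penalty}\label{sec:inside}

We now learn the shape of the penalty. For $\theta\in[0,1]^p$ let
\[
u_\theta(y)\in\argmin_{u\in\calU}\ \tfrac12|G(u)-y|^2+S_\theta(u)
\]
be Borel in $(\theta,y)$. Define $f$, $F$, $\widehat F_n$ and $F_*$ as before, with $\theta$ in place of $\lambda$.

\begin{assumption}\label{as:inside}
Assumption \ref{as:noise}(i) holds and $\calL\le1$. The penalties $S_\theta$ are finite on the same set $\mathcal D$. On this set $|G|\le B$ and $|S_\theta-S_{\theta'}|\le H\|\theta-\theta'\|_\infty$, where $B,H>0$.
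\end{assumption}

Put $Q=2+9K^2BJH$. We describe conditional stability by numbers $1\ge\varepsilon_0\ge\varepsilon_1\ge\dots>0$ such that, for $u,u'\in\mathcal D$,
\begin{equation}\label{eq:stab}
|G(u)-G(u')|\le\varepsilon_j\quad\Longrightarrow\quad\sup_{v\in\calU}|\calL(u,v)-\calL(u',v)|\le2^{-j}.
\end{equation}
\emph{Logarithmic stability of order $s>0$} means that \eqref{eq:stab} holds for all $j$ with $\varepsilon_j=\exp(-b2^{j/s})$, for some $b\ge1$. This is the modulus $|\log\varepsilon|^{-s}$ typical of severely ill-posed problems. H\"older stability implies it for every $s$.

\begin{thm}\label{thm:inside}
Let Assumption \ref{as:inside} hold, and let \eqref{eq:stab} hold for $0\le j\le r$. Every estimator with $\widehat F_n(\hat\theta_n)\le\inf\widehat F_n+1/n$ satisfies
\[
\E F(\hat\theta_n)-F_*\le C\bigg(2^{-r}+\frac{(r+1)p}{n}+\sum_{j=0}^r2^{-j}\sqrt{\frac{p\log(nQ/\varepsilon_j)}{n}}\bigg).
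\]
Under logarithmic stability of order $s\ne1/2$, and for $p\le n$, this gives
\[
\E F(\hat\theta_n)-F_*\le C\sqrt{\frac{p\log(nQ)}n}+C_s\sqrt b\,\Big(\frac pn\Big)^{\min\{s,1/2\}},
\]
where $C_s$ depends only on $s$.
\end{thm}

The map $\theta\mapsto u_\theta(y)$ may be discontinuous here. Stability cannot be dropped, and the exponent is optimal.

\begin{prop}\label{prop:inside}
For each $n$ there are problems of the following two kinds. They satisfy Assumption \ref{as:inside} with $p=1$, $K\le2$, standard Gaussian noise and $Q\le Cn$.

\emph{(i)} $G$ is linear, $S_\theta=S_0+\theta S'$ with $S_0$ and $S'$ smooth and convex, and every estimator has expected excess risk at least $1/12$ for some prior.

\emph{(ii)} Logarithmic stability of a prescribed order $s$ holds, with $b$ depending only on $s$, and every estimator has expected excess risk at least $n^{-\min\{s,1/2\}}/12$ for some prior.
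\end{prop}

Thus the balance between the data and one penalty can always be learned, while the balance between two penalties cannot.

\section{Applications}\label{sec:ex}

\subsection{Nonlinear examples: Darcy flow and the eikonal equation}
Let $X=[0,1]^2$, $\calU=C(X)$ and $S(u)=\frac12\|u\|_{H^\alpha}^2$ with $\alpha>1$. The sublevel sets of $S$ are compact in $\calU$. For Darcy flow, $G(u)$ consists of $K$ point values of the solution of $-\nabla\cdot(e^u\nabla P)=P_0$, with zero boundary values and a bounded source $P_0$. For the eikonal equation it consists of $K$ travel times for the slowness $e^u$.

Both maps are continuous and satisfy $|G_k(u)|\le C_1e^{\|u\|_\infty}$. This follows from the De Giorgi--Nash estimates in the first case, and from the shortest path formula in the second. For a Gaussian prior on $\calU$ and noise $\mathcal N(0,\sigma^2I)$, Fernique's theorem and \eqref{eq:snr} give
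\[
D\le2+K(2+C_2/\sigma)\ell,
\]
where $C_2$ depends only on $C_1$ and the prior. The same bound holds when the reconstruction is restricted to a finite dimensional subspace of $H^\alpha$. Hence for bounded losses the estimators above learn $\lambda$ consistently in both nonlinear models of \cite{CSTW}, uniformly in the subspace.

\subsection{Imaging examples}
Let $\calU=\{u\in L^1(X):0\le u\le1\}$, let $S$ be the total variation, and let $G$ be continuous. Use the squared $L^2$ loss. By Theorem \ref{thm:grid}(i), the root mean square error at the learned parameter exceeds the best possible one by at most $3\sqrt{\log(2N^p/\delta)/n}$, with probability at least $1-\delta$. The same holds on $[0,1]^d$, with loss $|u-u'|^2/d$, for every lower semicontinuous $S$. This includes $\ell_1$, $\ell_0$, the elastic net with a fixed mixing ratio, and any trained continuous network.

Finally, suppose the $p$ weights of a network penalty are trained on denoising, so that $G$ is the identity on $[0,1]^d$. Then \eqref{eq:stab} holds with $\varepsilon_j=2^{-j-1}$, and Theorem \ref{thm:inside} gives excess risk $C\sqrt{p\log(nQ)/n}$. The network need not be convex.

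\section{Conclusion}\label{sec:conc}

Observation noise makes the law of a regularized solution stable in the regularization parameter, whatever the forward map and the penalty. This determines the sample complexity of bilevel learning. Three questions remain open.
\begin{itemize}
\item As in \cite{CSTW}, the lower level problem is solved globally. Our proof does not cover the local minimizers returned by a particular solver.
\item The misfit is quadratic. Some restriction is needed: the minimizer of $|u-y|+\lambda|u|$ jumps from $y$ to $0$ at $\lambda=1$ for every $y\neq0$. We have not characterized the admissible misfits.
\item Theorem \ref{thm:lower} assumes $p\le\sqrt K$. We do not know the optimal logarithmic factor when $p$ is comparable to $K$.
\end{itemize}

\appendix

\section{Proofs for offline recovery}

\subsection{A change of variables}

\begin{lem}\label{lem:T}
Let $\lambda,\mu\in\Lambda$ with $\tau_k=\mu_k/\lambda_k\le1$ for all $k$. Define
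\[
w(y)=G(u_\lambda(y)),\qquad T(y)_k=w_k(y)+\tau_k\big(y_k-w_k(y)\big).
\]
\emph{(i)} There is a set $E\subset\R^K$ of full Lebesgue measure, depending only on $\lambda$, such that $u_\mu(T(y))=u_\lambda(y)$ for $y\in E$.

\noindent\emph{(ii)} For every Borel $h\ge0$ on $\R^K$, $\big(\prod_k\tau_k\big)\int h(T(y))\,dy\le\int h(z)\,dz$.
\end{lem}

\begin{proof}
The function
\[
\varphi(y)=\sum_k\frac{y_k^2}{2\lambda_k}-\min_u\Psi(\lambda,u,y)=\max_u\Big\{\sum_k\frac{y_kG_k(u)-G_k(u)^2/2}{\lambda_k}-S(u)\Big\}
\]
is finite and convex. For each $u\in M_\lambda(y)$, the vector $(G_k(u)/\lambda_k)_k$ is a subgradient of $\varphi$ at $y$. Let $E$ be the set where $\varphi$ is differentiable. For $y\in E$ the subgradient is unique, so $G=w(y)$ on all of $M_\lambda(y)$. Monotonicity of the subdifferential gives, for all $y,y'$,
\begin{equation}\label{eq:mono}
\sum_k\lambda_k^{-1}\big(w_k(y)-w_k(y')\big)(y_k-y_k')\ge0.
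\end{equation}

(i) Expanding the squares around $w_k(y)$ gives
\[
\Psi(\mu,u,T(y))=\Psi(\lambda,u,y)+\frac12\sum_k\Big(\frac1{\mu_k}-\frac1{\lambda_k}\Big)\big(G_k(u)-w_k(y)\big)^2+\text{const},
\]
where the constant does not depend on $u$. The sum is nonnegative, and for $y\in E$ it vanishes on $M_\lambda(y)$. Hence $M_\mu(T(y))=M_\lambda(y)$, and Assumption \ref{as:sel} gives (i).

(ii) Let $I=\{k:\tau_k<1\}$, which we may assume nonempty. The map $T$ preserves the coordinates outside $I$. By Tonelli's theorem it suffices to fix those coordinates and work on the resulting copy of $\R^I$. For $k\in I$ put $\gamma_k=1/\tau_k-1>0$ and
\[
W(y)_k=T(y)_k/\tau_k=y_k+\gamma_kw_k(y).
\]
Equip $\R^I$ with the inner product $\langle a,a'\rangle_*=\sum_{k\in I}a_ka_k'/(\lambda_k\gamma_k)$. By \eqref{eq:mono},
\[
\langle W(y)-W(y'),y-y'\rangle_*\ge|y-y'|_*^2.
\]
So $W$ is injective, and its inverse is $1$-Lipschitz on its range for the Euclidean norm $|\cdot|_*$. Such a map does not increase Lebesgue outer measure. Thus $\mathrm{vol}(W^{-1}(\mathcal B))\le\mathrm{vol}(\mathcal B)$ for every Borel set $\mathcal B$. Rescaling the coordinates gives $\mathrm{vol}(T^{-1}(\mathcal B))\le\mathrm{vol}(\mathcal B)/\prod_k\tau_k$, which implies (ii).
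\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
Write $q=q_u$ and assume $A(u)<\infty$. We use the version
\[
|\nabla q|(z)=\limsup_{z'\to z}\frac{|q(z')-q(z)|}{|z'-z|},
\]
which is defined everywhere and equals the norm of the gradient almost everywhere.

Suppose first that $\mu_k\le\lambda_k$ for all $k$. Put $t=\Delta(\lambda,\mu)$ and $\Pi=\prod_k\tau_k$, so that $1-Kt\le\Pi\le1$. For $s\in[0,1]$ the parameter $\mu(s)=(\tau_k^s\lambda_k)_k$ lies in $\Lambda$. Let $T_s$ be the map of Lemma \ref{lem:T} for the pair $(\lambda,\mu(s))$. Then $T_0$ is the identity and
\[
\partial_sT_s(y)_k=(\log\tau_k)\big(T_s(y)_k-w_k(y)\big).
\]
For $y\in E$, part (i) of the lemma gives $w(y)=G(u_{\mu(s)}(T_sy))$. Thus $T_sy-w(y)$ is a residual for the data $T_sy$, and $|\partial_sT_sy|\le tR(T_sy)$. Therefore
\[
|q(y)-q(T_1y)|\le t\int_0^1(R|\nabla q|)(T_sy)\,ds.
\]
Integrating in $y$ and applying part (ii) to each $T_s$, we obtain
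\begin{equation}\label{eq:shift}
\Pi\int|q(y)-q(T_1y)|\,dy\le t\int_0^1\Pi^{1-s}\,ds\int R|\nabla q|\le t\int R|\nabla q|.
\end{equation}
Now use both parts of the lemma, followed by \eqref{eq:shift}:
\begin{align*}
\int h(u_\mu(z))q(z)\,dz&\ge\Pi\int h(u_\lambda(y))\,q(T_1y)\,dy\\
&\ge\Pi\int h(u_\lambda(y))q(y)\,dy-t\int R|\nabla q|\\
&\ge\int h(u_\lambda(y))q(y)\,dy-tA(u).
\end{align*}
Applying this to $1-h$ gives the opposite inequality. This proves the theorem without the factor $2$ for ordered pairs, which covers $p=1$. In general, compare both $\lambda$ and $\mu$ with their coordinatewise minimum. The bound on $F$ follows by taking $h=\calL(\cdot,u)$ and averaging over $U$.
\end{proof}

\subsection{Upper bounds}
Every $\lambda\in\Lambda$ has a point $\lambda^\circ\in\Lambda_N$ with $\Delta(\lambda,\lambda^\circ)\le\ell/(2N)$. For $\calL\le1$, Theorem \ref{thm:tv} gives
\begin{equation}\label{eq:disc}
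|g_\lambda(u)-g_{\lambda^\circ}(u)|\le A(u)\ell/N,\qquad|F(\lambda)-F(\lambda^\circ)|\le D/N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
(i) Let $x=\log(2N^p/\delta)/n$, and note that $x\ge1/n$. Let $\mu$ minimize $F$ on $\Lambda_N$. By \eqref{eq:disc}, $F(\mu)\le F_*+x$. The Chernoff and Bernstein inequalities show that, with probability at least $1-\delta$,
\[
\widehat F_n\ge F-\sqrt{2xF}\ \text{ on }\Lambda_N,\qquad \widehat F_n(\mu)\le F(\mu)+\sqrt{2xF(\mu)}+x/3.
\]
Since $\widehat F_n(\hat\lambda_n)\le\widehat F_n(\mu)$, completing the squares gives
\[
\Big(\sqrt{F(\hat\lambda_n)}-\sqrt{x/2}\Big)^2\le\Big(\sqrt{F(\mu)}+\sqrt{x/2}\Big)^2+x/3.
\]
Hence $F(\hat\lambda_n)^{1/2}\le F(\mu)^{1/2}+2\sqrt x\le F_*^{1/2}+3\sqrt x$.

(ii) For $a>0$ we have $\calL\le\min\{\calL,a\}+\calL^2/(4a)$. Applying \eqref{eq:disc} to the loss $\min\{\calL,a\}/a$ gives
\[
F(\lambda^\circ)\le F(\lambda)+a/n+V^2/(4a).
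\]
Optimizing over $a$ yields $\min_{\Lambda_N}F\le F_*+V/\sqrt n$.

By Chebyshev's inequality, each batch average is within $2V\sqrt{2m/n}$ of $F(\lambda)$ with probability at least $3/4$. By Hoeffding's inequality, the median has this accuracy with probability at least $1-e^{-m/8}\ge1-\delta/N^p$. After a union bound over $\Lambda_N$, the excess risk is at most $V/\sqrt n+4V\sqrt{2m/n}\le7V\sqrt{m/n}$.
\end{proof}

We write $P_n$ and $P$ for the empirical and true expectations. We use the following maximal inequality \cite[Theorem 2.14.2]{VW}. If a class $\mathcal F$ has an envelope of $L^2(P)$ norm $a$, then
\begin{equation}\label{eq:brack}
\E\sup_{g\in\mathcal F}|(P_n-P)g|\le\frac{Ca}{\sqrt n}\int_0^1\sqrt{1+\log N_{[\,]}(\varepsilon a,\mathcal F,L^2(P))}\,d\varepsilon,
\end{equation}
where $N_{[\,]}$ is the bracketing number.

\begin{proof}[Proof of Theorem \ref{thm:avg}]
By \eqref{eq:disc}, the class $\{g_\lambda\}$ is covered by the $N^p$ brackets with endpoints $g_{\lambda^\circ}\pm A\ell/N$, clipped to $[0,1]$. Their widths are at most $\min\{1,2A\ell/N\}$, so their squared $L^2$ sizes are less than $2D/N$. Hence $N_{[\,]}(\varepsilon)\le(3D/\varepsilon^2)^p$ for $\varepsilon\le1$. The excess risk is at most $2\sup_\lambda|(P_n-P)g_\lambda|$, and \eqref{eq:brack} with $a=1$ proves the first claim.

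For the second claim, consider $\mathcal F_t=\{g_\lambda-g_{\lambda_*}:\Delta(\lambda,\lambda_*)\le t\}$. By Theorem \ref{thm:tv}, this class has envelope $2At$ and is covered by $(C/\varepsilon)^p$ brackets of width at most $\varepsilon At$. So \eqref{eq:brack} bounds its expected supremum by $C\bar At\sqrt{p/n}$. If $t/2<\Delta(\tilde\lambda_n,\lambda_*)\le t$, that supremum is at least $c_0t^2/4$. Apply Markov's inequality and sum over $t=2^j\varepsilon$, $j\ge1$.
\end{proof}

\subsection{Lower bounds}
The first lemma lets a convex penalty prescribe an unobserved component of the reconstruction.

\begin{lem}\label{lem:convex}
Let $\mathcal X$ and $\mathcal V$ be closed convex subsets of Euclidean spaces, with $\mathcal V$ bounded. Let $\psi:\mathcal X\to\mathcal V$ be smooth with bounded second derivatives, and let $\Phi$ be a strongly convex quadratic function. For small $\epsilon>0$, the function
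\[
S(x,v)=\Phi(x)+\epsilon|v-\psi(x)|^2
\]
is convex on $\mathcal X\times\mathcal V$. If $G$ is a linear function of $x$ alone, the unique lower level minimizer is $(\hat x,\psi(\hat x))$, where $\hat x$ is the minimizer for the penalty $\Phi$.
\end{lem}

\begin{proof}
The second derivative of $|v-\psi(x)|^2$ in a direction $(a,a')$ equals
\[
2|a'-\psi'(x)a|^2-2\langle v-\psi(x),\psi''(x)[a,a]\rangle.
\]
It is bounded below by a fixed multiple of $-|a|^2$, which the Hessian of $\Phi$ absorbs when $\epsilon$ is small. For the last statement, minimize in $v$ first.
\end{proof}

The second lemma is Assouad's argument in our setting. Let $\mathcal V\subset\R^2$ be the closed disc of radius $1/2$ about the origin. For a real function $\chi$, put
\begin{equation}\label{eq:psi}
\psi=\tfrac12(\cos\pi\chi,\sin\pi\chi),\qquad\calL\big((x',v'),(x,v)\big)=|v'-v|^2\le1.
\end{equation}
Fix points $a_1,\dots,a_m$ and let $\gamma=\frac12\min\{1,\sqrt{m/n}\}$. For $\omega\in\{\pm1\}^m$, define a prior as follows. Draw $i$ uniformly from $\{1,\dots,m\}$, draw a sign $\xi$ with mean $\gamma\omega_i$, and set $U=(a_i,(\xi/2,0))$.

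\begin{lem}\label{lem:assouad}
Suppose that $Y$ is independent of $\xi$ given $i$, and that the reconstructions have the form $(\hat x,\psi(\hat x))$. Suppose that for every $\omega$ some parameter value satisfies
\[
\P\big(\cos\pi\chi(\hat x)=\omega_i\,\big|\,i\big)\ge0.99\qquad\text{for all }i.
\]
Then every estimator of the parameter has expected excess risk at least $\frac1{12}\min\{1,\sqrt{m/n}\}$ for one of these priors.
\end{lem}

\begin{proof}
Let $h_i(\lambda)=\E[\cos\pi\chi(\hat x)\mid i]$. It lies in $[-1,1]$ and does not depend on $\omega$. The loss equals $(1-\xi\cos\pi\chi(\hat x))/2$, so
\[
F(\lambda)=\frac12-\frac\gamma{2m}\sum_i\omega_ih_i(\lambda),\qquad F_*\le\frac12-0.49\gamma.
\]
Flipping one $\omega_i$ changes the law of the training sample by a Kullback--Leibler divergence of
\[
\frac nm\,\gamma\log\frac{1+\gamma}{1-\gamma}\le\frac{3n\gamma^2}m\le\frac34.
\]
By Pinsker's inequality the total variation distance is below $0.62$. For uniformly random $\omega$, it follows that $\E[\omega_ih_i(\hat\lambda_n)]\le0.62$. The average excess risk is therefore at least $0.18\gamma\ge\gamma/6$.
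\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Relabel the observations so that $1,\dots,p$ lie in different groups. Note that $p<K$. Let $\calU=\R^K\times\mathcal V$, let $G(x,v)=x$, and let
\[
\Phi(x)=\frac1{2\lambda_l}\sum_{k\le p}x_k^2+\frac\alpha2\sum_{k>p}x_k^2,
\]
with $\alpha>0$ chosen below. Then $\hat x_k=y_k/(1+\lambda_k/\lambda_l)$ for $k\le p$, and $\hat x_k=y_k/(1+\alpha\lambda_k)$ for $k>p$. We arrange that $\hat x_k$ reveals $\lambda_k$ for $k\le p$, and that $\hat x_K$ reveals $i$.

Put
\[
b=\frac{\rho}{2\sqrt p},\qquad\kappa=\frac{b+4}{b-4},\qquad N_0=1+\Big\lfloor\frac{b\ell}{32}\Big\rfloor,\qquad m_0=\lfloor\log_2N_0\rfloor,\qquad m=pm_0.
\]
Since $p\le\rho/64$, we have $b\ge4\sqrt\rho\ge32$. Also $D\le\rho^2\ell$. Thus $N_0\ge\max\{2,D^{1/4}/8\}$, and so $m\ge c\,p\log D$.

For $0\le\nu<2^{m_0}$ define
\[
t_\nu=\lambda_l(2\kappa^\nu-1),\qquad I_\nu=\Big[\frac{b-3}{2\kappa^\nu},\frac{b+3}{2\kappa^\nu}\Big].
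\]
The intervals $I_\nu$ are disjoint because $\kappa>(b+3)/(b-3)$. Since $\log\kappa\le16/b$, we have $2\kappa^\nu-1\le2e^{\ell/2}-1\le e^\ell$. Hence $t_\nu\in[\lambda_l,\lambda_u]$.

Let $a_i$ have its first $p$ coordinates equal to $b$, its last coordinate equal to $10i$, and the others equal to $0$. The residual is bounded by $R$, where
\[
R(y)^2=\sum_{k\le p}y_k^2+(\alpha\lambda_u)^2|y|^2.
\]
Choose $\alpha$ so small that $\E R(Y)^2\le p(b^2+1)+1$ and $\alpha\lambda_u(10m+3)\le1$. Then $\E R(Y)^2\le\rho^2$.

Identify $i\in\{1,\dots,m\}$ with a pair $(k,l)$, where $1\le k\le p$ and $1\le l\le m_0$. Choose smooth functions $\phi_i$ with disjoint compact supports and $\phi_i=1$ on $[10i-4,10i+4]$. Choose smooth functions $\zeta_\nu$ with disjoint compact supports and $\zeta_\nu=1$ on $I_\nu$. With $\mathrm{bit}_l(\nu)$ the $l$-th binary digit of $\nu$, set
\[
\chi(x)=\sum_{i=(k,l)}\ \sum_\nu\mathrm{bit}_l(\nu)\,\phi_i(x_K)\,\zeta_\nu(x_k).
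\]
Define $S$ by \eqref{eq:psi} and Lemma \ref{lem:convex}.

Given $\omega$, choose $\nu_k$ with $(-1)^{\mathrm{bit}_l(\nu_k)}=\omega_{(k,l)}$ for all $l$, and set $\lambda_k=t_{\nu_k}$ for $k\le p$. Condition on $i=(k,l)$. The event $\{|\eta_k|\le3,\ |\eta_K|\le3\}$ has probability above $0.99$. On this event $\hat x_k\in I_{\nu_k}$ and $|\hat x_K-10i|\le4$, so $\cos\pi\chi(\hat x)=\omega_i$. Lemma \ref{lem:assouad} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:erm}]
Apply Lemma \ref{lem:convex} on $\R\times[-1,1]$, with $G(x,v)=x$, $\Phi(x)=x^2/2$ and
\[
\psi(x)=\phi(x)\sin(\Omega x)+(1-\phi(x))/2.
\]
Here $\phi$ is a smooth cutoff with values in $[0,1]$, equal to $1$ for $x\le3$ and to $0$ for $x\ge3.001$. Take $U=(12,0)$, standard Gaussian noise, $\Lambda=[1,7]$ and the loss $\min\{1,(v'-v)^2\}$. Then $\hat x=Y/(1+\lambda)$ and $f=\psi(\hat x)^2$. The choice $R(y)=|y|$ gives $D\le30$. Also $F_*\le F(1)\le0.251$.

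For $\lambda\in[6,7]$, each sample with $Y_i\le21$ has loss $\sin^2(tY_i)$, where $t=\Omega/(1+\lambda)$ ranges over $[\Omega/8,\Omega/7]$. The function $t\mapsto\sum_i\sin^2(tY_i)$ is almost periodic and vanishes at $0$. Its minimum over this interval therefore tends to $0$ as $\Omega\to\infty$. By dominated convergence, $\E\min_\Lambda\widehat F_n\le0.001$ for large $\Omega$.

At $\hat\lambda_n$, the fraction of samples with $\hat x\ge3.001$ is at most $4\widehat F_n(\hat\lambda_n)$. These events are half-lines in $Y$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} bounds the probability of a deviation above $t$ on some half-line by $2e^{-2nt^2}$. So the expected uniform deviation is at most $\sqrt{\pi/(2n)}<0.126$. The density of $\hat x$ is at most $4$. Hence, for a fresh observation at the parameter $\hat\lambda_n$,
\[
\P(\hat x\le3)\ge1-0.004-0.126-0.004=0.866.
\]
The densities of $\hat x$, for $\lambda\in\Lambda$, form a compact subset of $L^1$. By the Riemann--Lebesgue lemma, $F(\lambda)\ge\frac12\P(\hat x\le3)-0.001$ for all $\lambda$ once $\Omega$ is large. Thus $\E F(\hat\lambda_n)\ge0.43>F_*+1/6$.
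\end{proof}

\section{Proof for online recovery}

\begin{proof}[Proof of Theorem \ref{thm:online}]
Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$,
\[
\log\langle\pi_i,e^{-\beta\tilde f_i}\rangle\le-\beta\langle\pi_i,\tilde f_i\rangle+\tfrac12\beta^2\langle\pi_i,\tilde f_i^2\rangle.
\]
The sum of the left sides telescopes, and it is at least $-p\log N-\beta\sum_i\tilde f_i(\lambda^\circ)$. Hence
\[
\sum_i\big(\langle\pi_i,\tilde f_i\rangle-\tilde f_i(\lambda^\circ)\big)\le\frac{p\log N}\beta+\frac\beta2\sum_i\langle\pi_i,\tilde f_i^2\rangle.
\]
Given the past and $Z_i$, each $\tilde f_i(\mu)$ has mean $f(\mu,Z_i)$ and second moment at most $N^p/m$. Taking expectations and inserting $\beta$ gives
\[
\sum_i\E\big[f(\lambda^{(i)},Z_i)-f(\lambda^\circ,Z_i)\big]\le\sqrt{2nN^pp\log N/m}.
\]
Finally, conditioning on the past and on $U_i$, \eqref{eq:disc} gives $\E[f(\lambda^\circ,Z_i)-f(\lambda,Z_i)]\le D/N$. For i.i.d.\ pairs, $\E f(\lambda^{(i)},Z_i)=\E F(\lambda^{(i)})$, which gives the last claim.
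\end{proof}

\section{Proofs for recovery of the penalty}

The following lemma says that near-minimizers usually have nearly the same fitted data. It is a variant of the stability estimates for randomly perturbed nonconvex problems in \cite{AGH,SN}.

\begin{lem}\label{lem:iso}
Let Assumption \ref{as:inside} hold, and fix $\theta$ and $\delta>0$. There is a Borel function $W\ge0$ with $\E W(Y)\le3K\sqrt{BJ\delta}$ and the following property. If $u$ and $u'$ both solve the lower level problem for $(\theta,y)$ to within $\delta$ in value, then $|G(u)-G(u')|\le W(y)$.
\end{lem}

\begin{proof}
The function $\varphi(y)=\max_u\{\langle y,G(u)\rangle-\frac12|G(u)|^2-S_\theta(u)\}$ is convex and $B$-Lipschitz. A $\delta$-minimizer $u$ for the data $y$ satisfies
\[
\varphi(z)\ge\varphi(y)+\langle z-y,G(u)\rangle-\delta\qquad\text{for all }z.
\]
Take $z=y\pm te_k$ with $t>0$, and write $d_k(y)=\varphi(y+te_k)-\varphi(y)$. This gives
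\[
|G_k(u)-G_k(u')|\le W_k(y):=\frac{d_k(y)-d_k(y-te_k)+2\delta}t.
\]
The marginal density $q=\E q_U$ of $Y$ satisfies $\|q-q(\cdot+te_k)\|_{L^1}\le tJ$. Since $|d_k|\le tB$,
\[
\E[d_k(Y)-d_k(Y-te_k)]=\int d_k(y)\big(q(y)-q(y+te_k)\big)\,dy\le t^2BJ.
\]
Thus $\E W_k(Y)\le tBJ+2\delta/t$. Choose $t=\sqrt{2\delta/(BJ)}$ and $W=\sum_kW_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inside}]
For $0\le j\le r$, divide $[0,1]^p$ into cubes of side $h_j=1/\lceil(nQ/\varepsilon_j)^8\rceil$. Let $\theta_j$ be the centre of the cube containing $\theta$. Then $u_\theta(y)$ is an $Hh_j$-minimizer for $\theta_j$. Call $y$ \emph{bad} for this cube if $W(y)>\varepsilon_j$, where $W$ comes from Lemma \ref{lem:iso} with parameter $\theta_j$ and $\delta=Hh_j$. If $y$ is not bad, \eqref{eq:stab} gives
\begin{equation}\label{eq:close}
|f(\theta,z)-f(\theta_j,z)|\le2^{-j}.
\end{equation}

By Markov's inequality, $Y$ is bad for a given cube with probability at most $\sqrt{Qh_j}/\varepsilon_j\le h_j^{1/4}/n$. Let $X_j$ be the largest number of bad training points over the cubes of level $j$. With $t=\frac14\log(1/h_j)\ge1$, Jensen's inequality and the binomial moment generating function give
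\[
e^{t\E X_j}\le h_j^{-p}\exp(h_j^{1/4}e^t)=e\,h_j^{-p}.
\]
Hence $\E X_j\le5p$.

For $1\le j\le r$, let $\xi_{j,\theta}$ be $f(\theta_j,\cdot)-f(\theta_{j-1},\cdot)$ clipped to $[-3\cdot2^{-j},3\cdot2^{-j}]$. Let $\xi_{0,\theta}=f(\theta_0,\cdot)$. As $\theta$ varies, there are at most $h_j^{-2p}$ different functions $\xi_{j,\theta}$. Hoeffding's maximal inequality gives
\[
\E\max_\theta|(P_n-P)\xi_{j,\theta}|\le C2^{-j}\sqrt{p\log(nQ/\varepsilon_j)/n}.
\]

The remainder $f(\theta,\cdot)-\sum_{j=0}^r\xi_{j,\theta}$ is always bounded by $4$ in absolute value. If $y$ is not bad for any of the $r+1$ cubes containing $\theta$, then \eqref{eq:close} shows that no clipping occurs and that the remainder is bounded by $2^{-r}$. So, uniformly in $\theta$, the remainder contributes at most
\[
2^{1-r}+\frac4n\sum_{j=0}^r(X_j+1)
\]
to $|(P_n-P)f(\theta,\cdot)|$. The excess risk is at most $1/n+2\sup_\theta|(P_n-P)f(\theta,\cdot)|$, and the first claim follows.

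For the second claim, take $r=\lceil\min\{s,\frac12\}\log_2(n/p)\rceil$. Then $(r+1)p/n\le C\sqrt{p/n}$. It remains to sum the geometric series $\sqrt{bp/n}\sum_{j\le r}2^{j(1/(2s)-1)}$, which is at most $C_s\sqrt b\,(p/n)^{\min\{s,1/2\}}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inside}]
Let $\calU=\mathcal X\times\mathcal V$ with $\mathcal X=[0,10m+10]\times[0,1]$. Put $a_i=(10i,0)$ and
\[
\Phi_\theta(x)=\frac{x_1^2}{2(10m+3)}+\frac{x_2^2}2+\theta(1-x_2).
\]
Fix a smooth function $\phi$ supported in $(-5,5)$ and equal to $1$ on $[-4,4]$. Define $\psi$ by \eqref{eq:psi}, with
\[
\chi(x)=\sum_{i=1}^m\sum_{\nu=0}^{2^m-1}\mathrm{bit}_i(\nu)\,\phi(x_1-10i)\,\phi\big(10(2^mx_2-\nu)\big).
\]
Given $\omega$, choose $\nu$ with $(-1)^{\mathrm{bit}_i(\nu)}=\omega_i$ for all $i$, and use $\theta=\nu2^{-m}$. In both parts below, $H=1$, $B\le10m+11$ and $m\le n$, so $Q\le Cn$.

(i) Take $m=n$ and $G(x,v)=x_1$, and obtain $S_\theta$ from $\Phi_\theta$ by Lemma \ref{lem:convex}, with one $\epsilon$ for all $\theta$. Then $\hat x_2=\theta$, and $|\hat x_1-10i|\le4$ whenever $|\eta|\le3$. Lemma \ref{lem:assouad} applies.

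(ii) Take $G(x,v)=(x_1,\kappa x_2)$ with $\kappa=2^{-m-4}$. Let $S_\theta=\Phi_\theta$ on $\mathcal D=\{v=\psi(x)\}$ and $S_\theta=\infty$ elsewhere. Multiply the loss \eqref{eq:psi} by $m^{-s}$. Now $\hat x_2$ is the projection of $(\theta+\kappa\eta_2)/(1+\kappa^2)$ onto $[0,1]$. So $|\hat x_2-\theta|\le4\kappa=2^{-m-2}$ whenever $|\eta_2|\le3$. Lemma \ref{lem:assouad} gives the lower bound
\[
\tfrac1{12}\,m^{-s}\min\{1,\sqrt{m/n}\}.
\]
Choose $m=n$ if $s\le1/2$, and $m=1$ otherwise.

It remains to check stability. The map $\psi$ is $C2^m$-Lipschitz, so for $u,u'\in\mathcal D$,
\[
|\calL(u,\cdot)-\calL(u',\cdot)|\le\min\big\{m^{-s},\,C4^m|G(u)-G(u')|\big\}.
\]
If $2^{-j}\ge m^{-s}$, then \eqref{eq:stab} is immediate. Otherwise $m<2^{j/s}$, and $C4^m\exp(-b2^{j/s})\le2^{-j}$ once $b$ is large enough in terms of $s$.
\end{proof}

\end{document}
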